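\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\BSL}{BSL}
\DeclareMathOperator{\BO}{BO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Real}{Re}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Un}{\mathbf{1}}
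\newcommand{\Sup}{\Sigma^{\infty}_+}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\tw}{\mathbf{t}}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title{Symmetric forms in eta-periodic motivic homotopy theory}
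\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a base where $2$ is invertible, we split the scheme of nondegenerate symmetric forms on a vector bundle of arbitrary rank into Thom spectra over Grassmann bundles, in the eta-periodic motivic stable homotopy category. The case of rank one is Haution's splitting of $\Gm$-torsors. We deduce the eta-periodic stable homotopy types of the \'etale classifying spaces of $\Oo_n$, $\GO_n$ and $\SO_{2m+1}$. The answer differs from the one suggested by real points by a twist, which we show cannot be removed.
\end{abstract}

\maketitle

\section*{Introduction}
Serre proved that the Witt invariants of quadratic forms of rank $n$ make up a free module of rank $n+1$ \cite[\S27]{GMS}. This module is the degree zero part of the Witt-sheaf cohomology of the \'etale classifying space $\BO_n$. Since Witt-sheaf cohomology is representable in the $\eta$-periodic category $\SH(S)[\eta^{-1}]$, one may ask for a decomposition of $\BO_n$ itself into $n+1$ pieces in that category. Such a decomposition would apply in all degrees, and to all $\eta$-periodic theories, oriented or not.

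For $n=1$ this was achieved by Haution \cite{Hau}. He showed that the complement $L^\circ$ of the zero-section in a line bundle $L \to S$ satisfies
\[
\Sup L^\circ \simeq \Un_S \oplus \Sigma^{-2,-1}\Th_S(L) \in \SH(S)[\eta^{-1}].
\]
From this he derived a similar splitting for bundles of odd rank, and the computation of the classifying spaces of diagonalisable groups, among them $\Gm=\GO_1$ and $\mu_2=\Oo_1$. He also compared the groups $\SL_n$ and $\SL_n^c$, a theme pursued in \cite{BW,NZ}.

For larger $n$, the question is understood when $2$ is inverted in the coefficients, because Bachmann's theorem \cite{Bac-real} then reduces it to real geometry. Mantovani, Matszangosz and Wendt \cite{MMW} identify the real realisation of $\BO_n$ with the disjoint union of the classifying spaces of the Lie groups $\Oo(p,q)$ for $p+q=n$, and announce a computation of the Witt-sheaf cohomology of $\BO_n$. In this paper we determine the $\eta$-periodic homotopy type itself, with no prime inverted in the coefficients.

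\medskip

Our main result extends Haution's splitting to every rank. Given a vector bundle $V$ and a line bundle $L$, let $Q(V,L)$ be the scheme of nondegenerate symmetric bilinear forms on $V$ with values in $L$. Thus $Q(1,L)=L^\circ$. To a vector bundle $E$ we attach the virtual bundle of rank zero
\[
\xi(E) = \Sym^2E - \Lambda^2E - E + \det E - 1.
\]

\begin{theorem*}
Assume that $2$ is invertible in $S$. Let $V \to S$ be a vector bundle of rank $n$, and $L \to S$ a line bundle. Then in $\SH(S)[\eta^{-1}]$
\[
\Sup Q(V,L) \simeq \bigoplus_{p+q=n} \Th_{\Gr(p,V)}(\xi(K_p)) \wedge \Sigma^{-2,-1}\Th_S(L^{\otimes w(p,q)}),
\]
where $K_p$ is the tautological subbundle, and $w(p,q)=pq+p(p+1)/2$.
\end{theorem*}

The summand $p=0$ provides a section of $Q(V,L) \to S$. So once $\eta$ is inverted every vector bundle may be treated as if it carried a metric. Applying the theorem to the universal bundle, we obtain:

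\begin{theorem*}
Assume that $2$ is invertible in $S$. Then in $\SH(S)[\eta^{-1}]$
\[
\Sup \BO_n \simeq \bigoplus_{p+q=n} \Th_{\BGL_p}(\xi) \wedge \Sup \BGL_q.
\]
The sum of those terms for which $w(p,q)$ is even is $\Sup\BB\GO_n$, and also $\Sup\BB\SO_n$ when $n$ is odd.
\end{theorem*}

The full statement \rref{th:BO} covers the groups of similitudes with multiplier in $\mu_r$. For $n=1$ these are the groups $\mu_{2r}$ considered in \cite{Hau}.

The real points of $\BO_n$ suggest the same formula without the twist $\xi$. That formula does hold for $n=1$, and for all $n$ after inverting $2$ in the coefficients. Integrally it fails in every other case:

\begin{proposition*}
If $n \geq 2$ and $S$ is a nonempty $\Zz[1/2]$-scheme, then $\Sup \BO_n$ is not isomorphic to $\bigoplus_{p+q=n} \Sup(\BGL_p \times \BGL_q)$ in $\SH(S)[\eta^{-1}]$.
\end{proposition*}

The proof of the main theorem has three steps. We first filter $\Sup Q(V,L)$ by resolving the locus of degenerate forms. This is an algebraic form of Vassiliev's conical resolutions \cite{Vas}, and the layers resemble those of Miller's splitting of the unitary groups \cite{Mil}. Next we construct two morphisms into $\Sup Q(V,L)$ in rank two, and extend them to every even rank. At the prime $2$ this combines Ananyevskiy's reduction to bundles of rank two \cite{Ana} with the resolution of the $\eta$-periodic sphere of Bachmann and Hopkins \cite{BH,Bac-Ded}. At odd primes it uses the Adams conjecture. Finally we show that products of these morphisms yield the decomposition, by pairing them with Becker--Gottlieb transfers. Such transfers were brought into Witt-sheaf cohomology by Levine \cite{Lev}.

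The resolution of \cite{BH,Bac-Ded} requires $2$ to be invertible in the base, a hypothesis which \cite{Hau} does not need in rank one. We prove nothing in characteristic two, and we do not treat the groups $\SO_{2m}$.

\section{Notation and preliminary facts}

\begin{para}
Schemes are noetherian of finite dimension over $S_0=\Spec \Zz[1/2]$. We write $\Sc(X)$ for the stable $\infty$-category $\SH(X)[\eta^{-1}]$, and $\Un$ for its unit. In this category $\Sigma^{p,q}\simeq\Sigma^{p-q}$. A virtual vector bundle $\zeta$ over $X$ has an invertible Thom object $\Th(\zeta) \simeq \Th(\zeta^\vee)$ in $\Sc(X)$. For a line bundle $D$ we set
\[
\tw(D)=\Th(D-1).
\]
When $f \colon Y \to X$ is smooth, we write $[Y]=f_\sharp \Un$, and $\Th_Y(\zeta)=f_\sharp\Th(\zeta)$ for $\zeta$ over $Y$.

We use the six operations freely \cite{CD}. If $f$ is smooth and proper, then $f_\sharp \simeq f_*(\Th(T_f)\wedge -)$, and this functor preserves dualisable objects. The pullbacks to the points of $X$ form a conservative family \cite[Proposition~B.3]{BHoy}. An object of $\Sc(S_0)$ will be called \emph{finite} if it lies in the thick subcategory generated by $\Un$.
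\end{para}

\begin{para}
\label{p:Hau}
We need two results of Haution. If $D \to X$ is a line bundle, then the projection and the tautological trivialisation of $D$ over $D^\circ$ induce an isomorphism \cite[(2.2.6)]{Hau}
\begin{equation}
\label{eq:Hau}
[D^\circ] \xrightarrow{\sim} \Un \oplus \tw(D).
\end{equation}
If $E \to X$ is a vector bundle of odd rank, then $[\Pp(E)] \to \Un$ is an isomorphism \cite[(4.1.6)]{Hau}.
\end{para}

\begin{para}
\label{p:stacks}
(See \cite{KR}.) Let $G$ be a product of general and special linear groups over $S_0$, acting on a quasi-projective scheme $X$. For the quotient stack $\Xc=X/G$, we let $\Sc(\Xc)$ be the limit of the categories $\Sc(G^k \times X)$. The pullback to $X$ is conservative, and commutes with the operations attached to representable morphisms. Since $G$-torsors are Zariski-locally trivial, every morphism from a scheme $S$ to $\Xc$ yields a pullback $\Sc(\Xc) \to \Sc(S)$. When $X$ is smooth, the functor $\Sc(S_0) \to \Sc(\Xc)$ has a left adjoint, which is computed as a colimit over the Morel--Voevodsky--Totaro approximations of $\Xc$. In particular $[\BB G]=\Sup \BB G$. The \emph{fibre} of an object of $\Sc(\BB G)$ is its pullback along $S_0 \to \BB G$. The tautological bundle over $\BGL_n$ is denoted by $V$.

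For $A \in \Sc(S_0)$ and $M \in \Sc(\Xc)$, we write
\[
A^i(\Xc;M)=\Hom_{\Sc(\Xc)}(\Un,\Sigma^iA\wedge M), \qquad A^i(\Xc)=A^i(\Xc;\Un).
\]
\end{para}

\begin{para}
\label{p:kw}
By \cite{Bac-Ded}, which extends \cite{BH}, there are commutative ring spectra $\kw$ and $\HW=\kw/\beta$ in $\Sc(S_0)$, compatible with base change to fields. The spectrum $\HW$ represents cohomology with coefficients in the Witt sheaf $\underline{\W}$, and $\kw$ has homotopy sheaves $\underline{\W}[\beta]$ with $\beta$ in degree $4$. There is a fibre sequence
\begin{equation}
\label{eq:BH}
\Un_{(2)} \to \kw_{(2)} \xrightarrow{\varphi} \Sigma^4\kw_{(2)}.
\end{equation}
By the residue sequence for $\W(\Qq)$ \cite[Chapter~IV]{MH}, the ring $\HW^*(S_0)$ is $\W(\Zz[1/2])$, placed in degree zero. The signature $\W(\Zz[1/2]) \to \Zz$ is surjective with nilpotent kernel. Thus $\kw^*(S_0)=\W(\Zz[1/2])[\beta]$.
\end{para}

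\begin{para}
\label{p:classes}
Let $A$ be one of $\kw,\kw_{(2)},\HW$. It is $\SL$-oriented, hence $\SL^c$-oriented \cite[(3.2.8)]{Hau}. We recall the computation of its characteristic classes (\cite[Theorem~10]{Ana} and \cite[Theorem~4.1]{Lev}; see \cite[(6.2.2), (6.3.7)]{Hau} and \cite{Hau-hyp} for a general base). The ring $A^*(\BGL_n)$ consists of the homogeneous power series over $A^*(S_0)$ in the Pontryagin classes $p_1,\dots,p_{\lfloor n/2\rfloor}$, where $p_i$ has degree $4i$. The module $A^*(\BGL_n;\tw(\det V))$ vanishes if $n$ is odd, and is freely generated by the Euler class $e(V)$, of degree $n$, if $n$ is even. The K\"unneth formula holds for products of such stacks. The Euler class is multiplicative, and $p_i$ restricts on $(\BGL_2)^m$ to the $i$-th elementary symmetric function of the classes $p_1$ of the factors. No $\lim^1$-term occurs in these computations.

Let $G$ be a product of general linear groups. A virtual representation of $G$ whose determinant is a square has a Thom class over $\BB G$. Up to factors $\langle u \rangle$ with $u \in \Zz[1/2]^\times$, these classes are multiplicative and independent of choices. In particular the $A$-module $A \wedge \Th(\zeta)$ depends only on the rank of $\zeta$, and on its determinant modulo squares.
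\end{para}

\begin{para}
\label{p:real}
When $X$ is smooth over $S_0$ or over $\Rr$, taking real points yields a symmetric monoidal functor $\Real$ from $\Sc(X)$ to sheaves of $\Zz[1/2]$-local spectra on $X(\Rr)$. It commutes with pullbacks and with the functors $f_\sharp$. For $X=S_0$ or $\Spec\Rr$, it identifies $\Sc(X)[1/2]$ with the category of $\Zz[1/2]$-local spectra \cite{Bac-real}.

Let $M \in \Sc(\BB G)$ be dualisable, and $f \colon \BB G \to S_0$ the projection. Morphisms $\Un \to M[1/2]$ correspond to morphisms $f_\sharp(M^\vee) \to \Un[1/2]$. Therefore they correspond bijectively to morphisms $\Un \to \Real M$ of parametrised spectra over the classifying space of $G(\Rr)$. The same holds with rational coefficients.
\end{para}

\begin{para}
\label{p:transfer}
Let $Y \to X$ be smooth, with $[Y]$ dualisable. Then duality and the diagonal of $Y$ define the transfer $\Un \to [Y]$, whose real realisation is the transfer of Becker and Gottlieb \cite{BG,Lev}.

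For a compact torus $T$ and a $T$-space $Z$, let $H_0^T(Z)$ be the group of morphisms $\Un \to \mathrm{H}\Qq\wedge Z_+$ of parametrised spectra over $\BB T$. A fixed point $z$ has a class $\{z\} \in H_0^T(Z)$. Suppose that $Z$ is $T$-homotopy equivalent to a closed manifold with isolated fixed points. Then the localisation formula asserts that the class of the transfer in $H^T_0(Z)$ is the sum of the classes of these fixed points.
\end{para}

\begin{lemma}
\label{lemm:detect}
\begin{enumerate}[(i)]
\item If $C \in \Sc(S_0)$ is finite and $\HW^*(\Spec \Rr;C)=0$, then $C=0$.
\item An endomorphism of $\Un \in \Sc(S_0)$ is invertible if and only if its real realisation has degree $\pm1$. The ring $\End(\Un)$ has no nontrivial idempotent.
\end{enumerate}
\end{lemma}
\begin{proof}
The groups $\HW^*(S_0;C)$ are computed by a perfect complex $c$ over $\W(\Zz[1/2])$. For a field $k$ over $S_0$, the groups $\HW^*(\Spec k;C)$ are computed by $c\otimes^{\mathbf{L}}\W(k)$. Indeed both assertions hold for $C=\Un$. The hypothesis gives $c \otimes^{\mathbf{L}} \Zz=0$, hence $c=0$ by \rref{p:kw}. So $\HW \wedge C$ vanishes over each prime field of characteristic not two. Over such a field $C$ is bounded below for the homotopy $t$-structure, and $\Un \to \HW$ is the zeroth truncation by Morel's theorem \cite{Mor}. Thus $C$ vanishes at every point of $S_0$, which proves (i).

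Over $\Rr$ the degree is the isomorphism $\End(\Un)=\W(\Rr)=\Zz$. We obtain (ii) by applying (i) to cones of endomorphisms of $\Un$, and to summands of $\Un$.
\end{proof}

\begin{lemma}
\label{lemm:tori}
Let $\zeta$ be a virtual representation of rank zero of $\Gm^r$. The isomorphism class of $\Th(\zeta) \in \Sc(\BB\Gm^r)$ depends only on $\det\zeta$ modulo squares. The object $\Th_{\BB\Gm^r}(\zeta) \in \Sc(S_0)$ is $\Un$ if $\det \zeta$ is a square, and zero otherwise.
\end{lemma}
\begin{proof}
Let $L_1,\dots,L_r$ be the tautological line bundles. For $I \subset \{1,\dots,r\}$ set $\tw_I=\bigwedge_{a \in I}\tw(L_a)$. By \eqref{eq:Hau} we have $[S_0]=\bigoplus_I \tw_I$ in $\Sc(\BB\Gm^r)$. As the fibre of $\Th(\zeta)$ is $\Un$, we obtain an isomorphism of $\End(\Un_{S_0})$-modules
\[
\End(\Un_{S_0}) \simeq \bigoplus_I \Hom(\tw_I,\Th(\zeta)).
\]
By \rref{lemm:detect} exactly one summand is nonzero. Its generator $\tw_I \to \Th(\zeta)$ is a split epimorphism on fibres, hence an isomorphism. Comparing the orientation characters of the real realisations, we see that $\det \zeta$ equals $\bigotimes_{a\in I}L_a$ modulo squares. This determines $I$. The last assertion now follows from \cite[(6.1.1)]{Hau}.
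\end{proof}

In particular $\tw(D \otimes D') \simeq \tw(D) \wedge \tw(D')$ and $\tw(D)^{-1} \simeq \tw(D)$ for all line bundles $D,D'$.

\begin{para}
\label{p:Gysin}
Let $A$ be as in \rref{p:classes}, let $n \geq 1$, and let $N$ be an $A$-module in $\Sc(\BGL_n)$. For a stack $\Xc$ over $\BGL_n$, write $N^i(\Xc)=\Hom_{\Sc(\Xc)}(\Un,\Sigma^iN)$. Since $\BSL_n=(\det V)^\circ$, we have by \eqref{eq:Hau}
\begin{equation}
\label{eq:SL_GL}
N^*(\BSL_n)=N^*(\BGL_n) \oplus (N\wedge \tw(\det V))^*(\BGL_n).
\end{equation}
For $2 \leq k \leq n$, the stack $\BSL_{k-1}$ is an affine bundle over the complement of the zero-section in the tautological bundle of $\BSL_k$. This yields exact sequences
\begin{equation}
\label{eq:Gysin}
N^{i-k}(\BSL_k) \to N^i(\BSL_k) \to N^i(\BSL_{k-1}) \to N^{i-k+1}(\BSL_k).
\end{equation}
Consequently, if both summands in \eqref{eq:SL_GL} vanish, then $N^*(S_0)=0$. The same holds over $\Rr$.
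\end{para}

\begin{lemma}
\label{lemm:orientable}
Let $P \in \Sc(\BGL_n)$ be an object whose pullback to $\BB\Gm^n$ is isomorphic to $\Un$. Then $\kw \wedge P \simeq \kw$ as $\kw$-modules.
\end{lemma}
\begin{proof}
Over any scheme mapping to $\BGL_n$, the object $P$ is Zariski-locally isomorphic to $\Un$. Hence $\HW^i(\BSL_k;P)=0$ for $i<0$, and \eqref{eq:Gysin} shows that $\HW^0(\BSL_n;P) \to \HW^0(S_0;P)$ is bijective. This map vanishes on the second summand of \eqref{eq:SL_GL}, because there it factors through $\HW^0(\BB\Gm^n;\tw(\det V))$, which is zero by \rref{lemm:tori}. So some $\theta \in \HW^0(\BGL_n;P)$ restricts to a generator on the fibre, and thus gives an isomorphism $\HW \simeq \HW \wedge P$.

The obstructions to lifting $\theta$ along the Postnikov tower $\kw=\lim_r \kw/\beta^r$ lie in the groups $\HW^{4r+1}(\BGL_n;P)$, which vanish by \rref{p:classes}. Any lift is again a generator on the fibre.
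\end{proof}

\section{Resolving the discriminant}

\subsection{The Steinberg object}

\begin{definition}
Let $K \to X$ be a vector bundle of rank $p \geq 1$. For $I \subset \{1,\dots,p-1\}$, let $f_I \colon \Fl_I(K) \to X$ be the scheme of flags in $K$ whose set of ranks is $I$. The objects $f_{I*}\Un$ form a cube. Denoting by $\tfib$ the total fibre, we set
\[
\St(K)=\Sigma^{-1}\tfib_I (f_{I*}\Un) \in \Sc(X).
\]
For $p=0$ we set $\St(K)=\Un$. This construction commutes with base change.
\end{definition}

The next lemma is a motivic counterpart of the Solomon--Tits theorem.

\begin{lemma}
\label{lemm:St}
The object $\St(V) \in \Sc(\BGL_p)$ is invertible, its fibre is a shift of $\Un$, and
\[
\kw \wedge \St(V) \simeq \kw \wedge \Th(-\Sym^2V).
\]
\end{lemma}
\begin{proof}
Let $p\geq1$. We pull back to $\BB\Gm^p$, where $V=L_1 \oplus \dots \oplus L_p$. The Schubert cells $C_\sigma$ of $\Fl_I(V)$ are vector bundles, indexed by the permutations $\sigma \in \Sy_p$ whose set of descents $D(\sigma)$ is contained in $I$. For $I \subset I'$, the projection $\Fl_{I'}(V) \to \Fl_I(V)$ maps $C_\sigma$ isomorphically to $C_\sigma$ if $D(\sigma) \subset I$, and to a cell of smaller dimension otherwise.

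Let us add the cells one permutation at a time, by increasing length. This filters the cube $(\Fl_I(V))_I$ by cubes of closed substacks. The corresponding graded piece of $(f_{I*}\Un)_I$ has value $\Th(-C_\sigma)$ at the vertices $I \supset D(\sigma)$, with invertible edges between them, and value zero elsewhere. If $a \notin D(\sigma)$, all its edges in direction $a$ are invertible, so that its total fibre vanishes. Only the longest permutation remains, whence over $\BB\Gm^p$
\[
\St(V) \simeq \Sigma^{-p}\Th\Big(-\bigoplus_{a<b}L_a \otimes L_b^\vee\Big).
\]
The bundle appearing here has rank $p(p-1)/2$, and determinant $(\det V)^{\otimes p+1}$ modulo squares. The bundle $\Sym^2V$ has rank $p(p+1)/2$ and determinant $(\det V)^{\otimes p+1}$. By \rref{lemm:tori}, we may therefore apply \rref{lemm:orientable} to $\St(V) \wedge \Th(\Sym^2V)$.
\end{proof}

\subsection{The filtration}

\begin{para}
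Set $B_n=\BGL_n \times \BB\Gm$, with tautological bundles $V$ and $L$. Let $Q_n=Q(V,L) \to B_n$, and
\[
F_n=[Q_n] \in \Sc(B_n).
\]
Let $\Yc_n=Q(V,1) \to \BGL_n$ be the stack of nondegenerate symmetric bundles of rank $n$. We denote by $g_p \colon \Gr(p,V) \to B_n$ the Grassmann bundle, and by $K$ its tautological subbundle. When $p+q=n$, the stack $\BGL_p \times \BGL_q \times \BB\Gm$ is an affine bundle over $\Gr(p,V)$. Recall that $w(p,q)=pq+p(p+1)/2$.
\end{para}

\begin{proposition}
\label{prop:filtration}
The object $F_n$ is dualisable, and its fibre is finite. It has a finite filtration with graded pieces $G_p$, for $p+q=n$, such that
\[
\kw \wedge G_p \simeq \kw \wedge [\Gr(p,V)] \wedge \tw(L^{\otimes w(p,q)}).
\]
\end{proposition}
\begin{proof}
Let $f \colon Y \to B_n$ be the vector bundle $(\Sym^2V)^\vee \otimes L$ of all symmetric forms, and $j \colon Q_n \to Y$ the open immersion. For $I \subset \{1,\dots,n\}$, let $\pi_I \colon Z_I \to Y$ be the projective morphism parametrising the flags with set of ranks $I$ contained in the radical of the form. Thus $Z_\varnothing=Y$. Set
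\[
\Theta_p=\tfib_{I \subset \{1,\dots,p\}}(\pi_{I*}\Un) \in \Sc(Y).
\]
Over $Q_n$ each $Z_I$ with $I \neq \varnothing$ is empty, so $j^*\Theta_n=\Un$. At a point of $Y$ where the radical has dimension $k \geq 1$, the morphisms $Z_{I \cup \{k\}} \to Z_I$ induce isomorphisms on fibres. By proper base change $\Theta_n$ vanishes at that point. Hence $\Theta_n \simeq j_\sharp\Un$ by localisation, and $f_\sharp \Theta_n \simeq F_n$.

Set $G_0=f_\sharp\Theta_0=\Un$. For $p \geq 1$ let $G_p$ be the homotopy fibre of $f_\sharp\Theta_p \to f_\sharp\Theta_{p-1}$, that is,
\[
G_p=\Sigma^{-1}\tfib_{I \subset \{1,\dots,p-1\}}(f_\sharp (\pi_{I \cup \{p\}})_*\Un).
\]
Now $Z_{I \cup\{p\}}$ is the vector bundle $(\Sym^2(V/K))^\vee \otimes L$ over $\Fl_I(K)$. It is a subbundle of the pullback of $Y$, and the quotient is an extension with class
\[
N_p=(\Sym^2K)^\vee \otimes L + (K \otimes (V/K))^\vee \otimes L.
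\]
We have $f_\sharp \simeq \Th(Y)\wedge f_!$, and $h_!\Un \simeq \Th(-E)$ for any vector bundle $h \colon E \to X$. It follows that
\[
G_p \simeq g_{p*}(\St(K) \wedge \Th(N_p)) \simeq g_{p\sharp}(\St(K) \wedge \Th(N_p-T_{g_p})).
\]
This object is dualisable. Its fibre is finite, as one sees by decomposing the grassmannian into Schubert cells, over which $K$ and $V/K$ are trivial. Finally $T_{g_p}=K^\vee \otimes (V/K)$, so that $N_p-T_{g_p}-\Sym^2K$ has rank zero and determinant $L^{\otimes w(p,q)}$ modulo squares. We conclude using \rref{lemm:St} and \rref{p:classes}.
\end{proof}

\begin{corollary}
\label{cor:free}
Let $a \in \Zz$.
\begin{enumerate}[(i)]
\item Let $A=\kw_{(2)}$. If $n$ is even, the $A^*(B_n)$-module $A^*(B_n;F_n \wedge \tw(L^{\otimes a}))$ is free of finite rank.
\item Over $\Rr$, there is an isomorphism of graded groups
\[
\HW^*(\Yc_n;\tw(\det V)^{\wedge a}) \simeq \bigoplus_{p+q=n}\HW^*(\BGL_p \times \BGL_q;\tw(\det V)^{\wedge a}).
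\]
\end{enumerate}
\end{corollary}
\begin{proof}
(i): Since $[\Gr(p,V)]=g_{p*}\Th(T_{g_p})$, the piece $G_p$ contributes the module
\[
A^{*+pq}\big(\BGL_p \times \BGL_q \times \BB\Gm;\tw((\det K)^{\otimes q} \otimes (\det V/K)^{\otimes p} \otimes L^{\otimes a+w(p,q)})\big).
\]
By \rref{p:classes} it vanishes unless $p$, $q$ and $a+w(p,q)$ are all even. In that case it is concentrated in degrees divisible by $4$, and is free of finite rank over $A^*(B_n)$ by the theory of symmetric polynomials. So all connecting maps vanish, and all extensions split.

(ii): Here we apply $\Hom(-,\Sigma^*\HW \wedge \tw(\det V)^{\wedge a})$ to the filtration, with $L=1$. The piece $G_p$ contributes the summand indexed by $p$, which is a free abelian group concentrated in even degrees.
\end{proof}

\section{Splitting the scheme of forms}

\subsection{Products}

\begin{para}
For $M \in \Sc(B_a)$ and $M' \in \Sc(B_b)$, we set
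\[
M * M'=\mu_\sharp(M \boxtimes M') \in \Sc(B_{a+b}),
\]
where $\mu \colon \BGL_a \times \BGL_b \times \BB\Gm \to B_{a+b}$ is given by the direct sum. This product is associative and commutative up to isomorphism, and commutes with smashing either factor by $\tw(L)$. The orthogonal sum of forms induces morphisms $F_a * F_b \to F_{a+b}$.

We denote by $\Un_n$ the unit of $\Sc(B_n)$, and set
\[
X_n=\Th(\xi(V)) \in \Sc(B_n), \qquad J_{2m}=X_{2m} \wedge \tw(L)^{\wedge m}.
\]
Thus $X_p * \Un_q=\Th_{\Gr(p,V)}(\xi(K))$. As $\det \xi(V)=(\det V)^{\otimes 2}$, there is a Thom class $\theta_n \colon \kw \xrightarrow{\sim} \kw \wedge X_n$.
\end{para}

\begin{para}
\label{p:gamma}
Assume that $V=V_1 \oplus \dots \oplus V_m$. The summands $V_a \otimes V_b$ of $\Sym^2V$ and $\Lambda^2V$ cancel in $\xi(V)$, so that
\[
\xi(V) \simeq \sum_a \xi(V_a)+\zeta, \quad \text{where } \zeta=\det V-1-\sum_a(\det V_a-1).
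\]
The virtual bundle $\zeta$ is pulled back from $\BB\Gm^m$, over which we may choose an isomorphism $\Th(\zeta) \simeq \Un$ by \rref{lemm:tori}. We obtain an isomorphism
\begin{equation}
\label{eq:gamma}
\gamma \colon \Th(\xi(V)) \xrightarrow{\sim} \bigwedge_a \Th(\xi(V_a)).
\end{equation}
By \rref{p:classes}, and because $\kw^0(\BB\Gm^m)=\kw^0(S_0)$, the isomorphism $\gamma$ respects the Thom classes up to a unit of $\kw^0(S_0)$.

We also have $X_1 \simeq \Un_1$ by \rref{lemm:tori}. So $X_{2j} \boxtimes \Un_1$ is the pullback of $X_{2j+1}$, and the projection formula together with \rref{p:Hau} gives
\begin{equation}
\label{eq:add_one}
X_{2j} * \Un_1 \simeq X_{2j+1}, \qquad \Un_{2k} * \Un_1 \simeq \Un_{2k+1}.
\end{equation}
\end{para}

\begin{para}
\label{p:cl}
Let $n=2l+d$. The torus $T_l=\SO(2)^l$ acts on $\Rr^n=(\Rr^2)^l \oplus \Rr^d$, and on the space $Q(\Rr^n)$ of nondegenerate real forms. For $\varepsilon \in \{\pm1\}^l$ and $\delta \in \{\pm1\}^d$, it fixes the form
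\[
q_{\varepsilon,\delta}=\langle \varepsilon_1,\varepsilon_1,\dots,\varepsilon_l,\varepsilon_l,\delta_1,\dots,\delta_d\rangle.
\]
We omit $\varepsilon$ or $\delta$ from the notation when it is empty.

Let $y \colon N \to F_n$ be a morphism in $\Sc(B_n)$, where $N$ has fibre $\Un$, and let $l=\lfloor n/2 \rfloor$. As $\BB T_l$ is simply connected, a trivialisation of the fibre of $N$ trivialises $\mathrm{H}\Qq \wedge \Real N$ over $\BB T_l$. So $y$ has a class
\[
\cl(y) \in H_0^{T_l}(Q(\Rr^n)),
\]
which is well defined up to sign by \rref{lemm:detect}. The same applies to morphisms into $(F_n)_{(2)}$, $F_n[1/2]$ or $(F_n)_\Qq$. For a fixed trivialisation, a morphism $N \to (F_n)_\Qq$ is determined by its class. This follows from \rref{p:real} and a transfer argument, because $(\Oo(n) \times \Oo(1))/T_l$ has nonzero Euler characteristic.
\end{para}

\subsection{Ranks one and two}

\begin{para}
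\label{p:rank_one}
On real points, the two components of \eqref{eq:Hau} are given by the constant function and the sign function on $\Rr^\times$. Since $Q_1=(V^{\otimes -2} \otimes L)^\circ$, we obtain morphisms $u \colon \Un_1 \to F_1$ and $u' \colon \tw(L) \to F_1$ such that
\[
\cl(u)=\tfrac12(\{q_1\}+\{q_{-1}\}), \qquad \cl(u')=\pm\tfrac12(\{q_1\}-\{q_{-1}\}).
\]
\end{para}

\begin{proposition}
\label{prop:rank_two}
There exist morphisms $s_2 \colon \Un_2 \to F_2$ and $i_2 \colon J_2 \to F_2$ such that
\[
\cl(s_2)=\tfrac12(\{q_1\}+\{q_{-1}\}), \qquad \cl(i_2)=\pm\tfrac14(\{q_1\}-\{q_{-1}\}).
\]
\end{proposition}
\begin{proof}
Let $P \subset \Pp((\Sym^2V)^\vee)$ be the complement of the smooth conic $Z$ of degenerate forms. Then $Q_2=(\Oc(-1) \otimes L)^\circ$ over $P$, so that by \eqref{eq:Hau}
\[
F_2=[P] \oplus C, \quad \text{where } C=\Th_P(\Oc(-1) \otimes L-1).
\]
The object $[P]$ is dualisable by purity. We let $s_2$ be its transfer, followed by the inclusion into $F_2$. The space $P(\Rr)$ is $T_1$-homotopy equivalent to the disjoint union of a point and a circle without fixed points. So \rref{p:transfer} and \rref{p:rank_one} give the value of $\cl(s_2)$.

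We claim that the fibre of $C$ is isomorphic to $\Un$. Over $S_0$, pick a section $z$ of $Z \simeq \Pp^1$. Since $Z \smallsetminus z$ is an affine line, purity gives a cofibre sequence
\[
\Th_P(\Oc(-1)) \to \Th_{\Pp^2 \smallsetminus z}(\Oc(-1)) \to \Sigma^2\Un.
\]
The scheme $\Pp^2 \smallsetminus z$ is a line bundle over a projective line. So the middle term is $\Th_{\Pp^1}(\Oc(-1))$, which vanishes \cite[(4.1.3)]{Hau}. The claim follows.

Let $q$ be the universal form over $Q_2$, and consider the morphism over $Q_2$
\[
V^\vee \oplus L^\vee \to (\Sym^2V)^\vee, \qquad (\phi,\lambda) \mapsto \phi \otimes \phi+\lambda \circ q.
\]
As $\phi \otimes \phi$ is degenerate and $q$ is not, it preserves the complements of the zero-sections, hence induces a morphism of Thom spaces. In rank two we have $\xi(V)=\Sym^2V-V-1$, so that $J_2 \simeq \Th((\Sym^2V)^\vee-V^\vee-L^\vee)$. By adjunction we obtain a morphism $r \colon F_2 \to J_2$.

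At the real form $q_\varepsilon$, the above morphism is given in suitable coordinates on $\mathbb{C} \oplus \Rr$ by $(\phi,\lambda) \mapsto (\phi^2,|\phi|^2+\varepsilon\lambda)$, and has degree $2\varepsilon$. At an indefinite form it has degree zero, because $q \mapsto -q$ reverses the degree and the space of indefinite forms is connected.

Over $S_0$, let $c \colon \Un \to F_2$ be the orthogonal sum of $u'$ with the constant form $\langle 1 \rangle$. Its real realisation has homology class $\pm\frac12(\{\langle 1,1\rangle\}-\{\langle -1,1\rangle\})$, so that $r \circ c$ has degree $\pm1$. The component of $c$ in $[P]$ does not contribute to this degree, since its homology class is invariant under $q \mapsto -q$. By \rref{lemm:detect}, the restriction $r|_C \colon C \to J_2$ is thus a split epimorphism on fibres. By the claim it is an isomorphism.

We let $i_2$ be its inverse, followed by the inclusion $C \to F_2$. The class $\{q_1\}-\{q_{-1}\}$ lies in the summand corresponding to $C$, and $r$ maps it to $\pm4$. This gives the value of $\cl(i_2)$.
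\end{proof}

\subsection{Descent from rank two}

In this section $n=2m$ with $m \geq 1$. We set $B'=(\BGL_2)^m \times \BB\Gm$, and let $g \colon B' \to B_n$ be given by the direct sum. The group $\Sy_m$ acts on $B'$ over $B_n$.

\begin{lemma}
\label{lemm:descent}
Let $A=\kw_{(2)}$. Let $M \in \Sc(B_n)$ be a dualisable object such that $A^*(B_n;M)$ is free of finite rank over $A^*(B_n)$. Let $x \colon \Un \to g^*M$ be a morphism whose image in $A^0(B';M)$ is $\Sy_m$-invariant. Then there exists $y \colon \Un \to M_{(2)}$ such that $g^*y$ and $x$ have the same image in $A^0(B';M)$.
\end{lemma}
\begin{proof}
Set $R=A^*(B_n)$ and $R'=A^*(B')$. By \rref{p:classes}, the ring $R$ consists of the $\Sy_m$-invariants in $R'$, and $R'$ has a finite homogeneous basis $(b_\alpha)$ over $R$. This basis defines a morphism of $A$-modules
\[
\bigoplus_\alpha \Sigma^{-\deg b_\alpha}A \to g_*A,
\]
which is pulled back from $\BGL_n$. Let $N$ be its cone over $\BGL_n$. Both summands of \eqref{eq:SL_GL} vanish: the first by the choice of the $b_\alpha$, and the second by multiplicativity of the Euler class. Thus $N^*(S_0)=0$ by \rref{p:Gysin}. The fibre of $N$ lies in the thick subcategory of $A$-modules generated by $A$, since $\GL_n/(\GL_2)^m$ is an affine bundle over a flag variety. Hence $N=0$. Smashing with $M$, we find that
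\[
A^*(B';M)=R' \otimes_R A^*(B_n;M),
\]
where $\Sy_m$ acts through $R'$. By the freeness assumption, the map $g^*$ identifies $A^*(B_n;M)$ with the invariants in $A^*(B';M)$.

So the image of $x$ is $g^*\bar{y}$ for some $\bar{y} \in A^0(B_n;M)$. We have $g^*\varphi(\bar{y})=0$ since $x$ comes from the sphere, hence $\varphi(\bar{y})=0$. We obtain $y$ from the fibre sequence \eqref{eq:BH}, smashed with $M$.
\end{proof}

\begin{lemma}
\label{lemm:Adams}
The parametrised $\Zz[1/2]$-local spectrum $\Real X_n$ is isomorphic to the unit.
\end{lemma}
\begin{proof}
Let $E$ be the universal real bundle over $\BO(n)$. The virtual bundle $\xi(E)$ is orientable, and its class is $(\psi^2-1)(E-\det E)$, where $\psi^2$ is the second Adams operation. By the Adams conjecture \cite{Qui,BG}, its spherical fibration is killed by a power of two over each finite skeleton. So the classifying map $\BO(n) \to \mathrm{BSG}[1/2]$ is null on each finite skeleton. The homotopy groups of the target are finite, hence this map is null.
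\end{proof}

\begin{proposition}
\label{prop:higher}
There exist morphisms $s_n \colon \Un_n \to F_n$ and $i_n \colon J_n \to F_n$ such that
\[
\cl(s_n)=2^{-m}\sum_{\varepsilon \in \{\pm1\}^m}\{q_\varepsilon\}, \qquad \cl(i_n)=\pm4^{-m}\sum_{\varepsilon \in \{\pm1\}^m}\varepsilon_1\cdots\varepsilon_m\{q_\varepsilon\}.
\]
\end{proposition}
\begin{proof}
Let $N$ be $\Un_n$ or $J_n$. The object $F_n$ is the fibre product of $(F_n)_{(2)}$ and $F_n[1/2]$ over $(F_n)_\Qq$, and a morphism $N \to (F_n)_\Qq$ is determined by its class \rref{p:cl}. So it suffices to construct morphisms $N \to (F_n)_{(2)}$ and $N \to F_n[1/2]$ having the required class up to sign.

We start at the prime $2$. Let $x \colon g^*N \to g^*F_n$ be the orthogonal sum of $m$ copies of $s_2$, resp.\ $i_2$. In the second case we use \eqref{eq:gamma} to identify $g^*J_n$ with $J_2^{\boxtimes m}$. By \rref{prop:rank_two}, the realisation of $x$ over $\BB T_m$ has the required class. We view $x$ as a morphism $\Un \to g^*M$, where $M=F_n \wedge N^{-1}$. In view of the Thom class $\theta_n$, the object $M$ satisfies the hypothesis of \rref{lemm:descent} by \rref{cor:free}.

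Let us check that the image of $x$ in $\kw^0(B';M)$ is invariant. The orthogonal sum of $m$ copies of a given morphism is equivariant for the permutation of the factors, which settles the case $N=\Un_n$. When $N=J_n$, we must also check that the identification $g^*J_n \simeq J_2^{\boxtimes m}$ is equivariant after smashing with $\kw$. The isomorphism $\gamma$ is so, because it maps the invariant generator $g^*\theta_n$ to the product of the invariant generator $\theta_2^{\boxtimes m}$ with a unit of $\kw^0(S_0)$. The permutations of $\tw(L)^{\wedge m}$ act by elements of $\End(\Un_{\BB\Gm})=\End(\Un_{S_0})$, and these are equal to $1$ because the fibre of $\tw(L)$ is $\Un$.

Thus \rref{lemm:descent} provides a morphism $y \colon N \to (F_n)_{(2)}$. The unit $\Un_\Qq \to \kw_\Qq$ has a retraction, being a nonzero morphism out of $\Qq$ in the derived category of $\Qq$ \rref{p:real}. Therefore $g^*y$ and $x$ agree rationally, and $y$ has the required class.

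We now invert $2$. By \rref{p:real} we may work over $\BO(n) \times \BO(1)$. Taking the negative eigenspace identifies $Q(\Rr^n)$, up to $\Oo(n)$-equivariant homotopy, with the disjoint union of the grassmannians of $\Rr^n$. So there is a transfer $\tau \colon \Un \to \Real F_n$, whose class is $\sum_\varepsilon\{q_\varepsilon\}$ by \rref{p:transfer}. When $N=\Un_n$ we take $2^{-m}\tau$.

Consider the locally constant function on $Q(\Rr^n)$ whose value at a form with $b$ negative eigenvalues is $(-1)^{b/2}$ if $b$ is even, and zero otherwise. The nontrivial element of $\Oo(1)$ multiplies it by $(-1)^m$. So it defines a morphism $\Real(F_n \wedge \tw(L)^{\wedge m}) \to \Real F_n$. Its value at $q_\varepsilon$ is $\varepsilon_1\cdots\varepsilon_m$. When $N=J_n$ we compose this morphism with $4^{-m}\tau$, using the isomorphism $\Real J_n \simeq \Real \tw(L)^{\wedge m}$ of \rref{lemm:Adams}, normalised so as to have degree one on the fibre.
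\end{proof}

\subsection{The decomposition}

\begin{lemma}
\label{lemm:dualisable}
Let $(V,q)$ be a nondegenerate symmetric bundle over $X$. Let $U_p(V) \subset \Gr(p,V)$ be the open subscheme of nondegenerate subbundles. Then $[U_p(V)] \in \Sc(X)$ is dualisable.
\end{lemma}
\begin{proof}
We proceed by induction on $p$, and stratify $\Gr(p,V)$ by the rank $r$ of the radical $R$ of $q|_K$. The map
\[
\Hom(K,V/K) \to (\Sym^2R)^\vee, \qquad h \mapsto \big((x,y) \mapsto q(hx,y)+q(x,hy)\big)
\]
is surjective, since $V/K \to R^\vee$ is surjective and $2$ is invertible. So the $r$-th stratum is smooth, with normal bundle $(\Sym^2R)^\vee$. That stratum is $U_{p-r}(R^\perp/R)$, formed over the smooth projective scheme $f \colon I_r \to X$ of totally isotropic subbundles $R$ of rank $r$. By purity, the dualisable object $[\Gr(p,V)]$ has a finite filtration with graded pieces
\[
f_\sharp\big(\Th((\Sym^2R)^\vee) \wedge [U_{p-r}(R^\perp/R)]\big).
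\]
Those with $r>0$ are dualisable by induction, hence so is the one with $r=0$.
\end{proof}

\begin{theorem}
\label{th:main}
For every $n$, there is an isomorphism in $\Sc(B_n)$
\[
\Psi \colon \bigoplus_{p+q=n}\Th_{\Gr(p,V)}(\xi(K)) \wedge \tw(L^{\otimes w(p,q)}) \xrightarrow{\sim} F_n.
\]
By pullback, the same holds in $\SH(S)[\eta^{-1}]$ for every vector bundle $V$ of rank $n$ and every line bundle $L$ over a $\Zz[1/2]$-scheme $S$.
\end{theorem}
\begin{proof}
We may assume that $n \geq 1$. Let $s_0$ and $i_0$ be the identity of $F_0=\Un_0$. For each way of writing $n=2j+2k+d$ with $d \in \{0,1,2\}$, we consider the following morphisms to $F_n$. Their sources are identified using \eqref{eq:add_one}.
\[
\begin{array}{c|l|l}
d & \text{morphism} & \text{source}\\ \hline
0 & i_{2j} * s_{2k} & (X_{2j} * \Un_{2k}) \wedge \tw(L)^{\wedge j}\\
1 & i_{2j} * s_{2k} * u & (X_{2j} * \Un_{2k+1}) \wedge \tw(L)^{\wedge j}\\
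1 & i_{2j} * s_{2k} * u' & (X_{2j+1} * \Un_{2k}) \wedge \tw(L)^{\wedge j+1}\\
2 & i_{2j} * s_{2k} * u * u & (X_{2j+1} * \Un_{2k+1}) \wedge \tw(L)^{\wedge j}
\end{array}
\]
Each $X_p * \Un_q$ with $p+q=n$ occurs exactly once, and the exponent of $\tw(L)$ has the parity of $w(p,q)$. We define $\Psi$ as the sum of these morphisms.

The cone of $\Psi$ is dualisable with finite fibre, by \rref{prop:filtration} and the decomposition into Schubert cells. We apply \rref{lemm:detect} and \rref{p:Gysin} to its dual. This reduces us to proving that, over $\Rr$ and for $L=1$, the map
\[
\Psi^* \colon \HW^*(\Yc_n;\tw(\det V)^{\wedge a}) \to \bigoplus_{p+q=n}\HW^*(\BGL_p \times \BGL_q;\tw(\det V)^{\wedge a})
\]
is bijective for $a \in \{0,1\}$ (we have used the Thom classes $\theta_p$). By \rref{cor:free}, in each degree its source and target are free abelian groups of the same finite rank. So it suffices to prove surjectivity.

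If $a=1$, then by \rref{p:classes} the summands with $d>0$ vanish, and the others are obtained from the corresponding summands for $a=0$ by multiplication with $e(V)$. As $\Psi^*$ commutes with this multiplication, we may assume that $a=0$.

Consider a summand indexed by $(j,k,d)$, and set $l=j+k$. Its cohomology is
\[
\HW^*(\BGL_{2j} \times \BGL_{2k} \times \BB\Gm^d)=\HW^*(\BGL_{2j} \times \BGL_{2k}).
\]
This ring is torsion-free, hence embeds into $H^*(\BB T_l;\Qq)$ by real realisation. For $\alpha \in \HW^*(\Yc_n)$, let $\alpha(\varepsilon,\delta) \in H^*(\BB T_l;\Qq)$ be the restriction of its realisation to the fixed point $q_{\varepsilon,\delta}$. By \rref{prop:higher} and \rref{p:rank_one}, the component of $\Psi^*\alpha$ in our summand is
\begin{equation}
\label{eq:pairing}
\pm\,2^{-l-j-d}\sum_{\varepsilon,\delta}\varepsilon_1\cdots\varepsilon_j\,\chi(\delta)\,\alpha(\varepsilon,\delta),
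\end{equation}
where $\chi(\delta)=\delta$ if the summand involves $u'$, and $\chi=1$ otherwise.

We now construct enough classes $\alpha$. To a nondegenerate form $q$ of rank $2h$ we attach the Witt class
\[
z_h(q)=\sum_{t \equiv h \bmod 2}(-1)^{(t-h)/2}\,\Lambda^tq.
\]
If $q$ is real with $b$ negative eigenvalues, the signature of $z_h(q)$ is the real part of
\[
\iota^{-h}(1+\iota)^{2h-b}(1-\iota)^b=2^h(-\iota)^b, \quad \text{where } \iota=\sqrt{-1}.
\]
It is thus $(-1)^{b/2}2^h$ if $b$ is even, and zero if $b$ is odd.

Let $c \in \HW^*(\BGL_{2h} \times \BGL_{n-2h})$. By \rref{lemm:dualisable} the morphism $U_{2h}(V) \to \Yc_n$ has a transfer. We let $\alpha_{h,c} \in \HW^*(\Yc_n)$ be the transfer of the class $z_h(q|_K) \cdot c(K,K^\perp)$.

For $I \subset \{1,\dots,l\}$, let $V_I \subset \Rr^n$ be the sum of the corresponding planes, and $\varepsilon_I=\prod_{t \in I}\varepsilon_t$. The $T_l$-stable subspaces of even dimension are the $V_I$, together with the $V_I \oplus \Rr^2$ when $d=2$. If $\delta_1 \neq \delta_2$, the signature of $z_h$ vanishes on the latter. So \rref{p:transfer} yields
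\begin{equation}
\label{eq:alpha}
\alpha_{h,c}(\varepsilon,\delta)=2^h\sum_{|I|=h}\varepsilon_I\,c(V_I,V_I^\perp),
\end{equation}
unless $d=2$ and $\delta_1=\delta_2$. Observe that $\sum_\varepsilon \varepsilon_1\cdots\varepsilon_j\,\varepsilon_I$ equals $2^l$ if $I=\{1,\dots,j\}$, and vanishes otherwise. Observe also that, when $h=j$, the restrictions $\bar{c}$ of the classes $c$ exhaust $\HW^*(\BGL_{2j} \times \BGL_{2k})$, by \rref{p:classes}. Let finally $\Delta \in \HW^0(\Yc_n)$ be the class of $\Lambda^nq$, so that $\Delta(\varepsilon,\delta)=\delta_1\cdots\delta_d$.

Assume that $n$ is odd. By \eqref{eq:pairing} and \eqref{eq:alpha}, the element $\Psi^*\alpha_{j,c}$ has component $\pm\bar{c}$ in the summand of $i_{2j} * s_{2k} * u$, and its other components vanish. The same holds for $\Psi^*(\Delta\alpha_{j,c})$ and the summand of $i_{2j} * s_{2k} * u'$. So $\Psi^*$ is surjective.

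Assume that $n$ is even. The class $1-\Delta$ takes the value $2$ when $d=2$ and $\delta_1 \neq \delta_2$, and the value zero at the other fixed points $q_{\varepsilon,\delta}$. Hence $\Psi^*((1-\Delta)\alpha_{j,c})$ has component $\pm\bar{c}$ in the summand $(j,k,2)$, and its other components vanish. So the image of $\Psi^*$ contains all summands with $d=2$. Modulo these, the only component of $\Psi^*\alpha_{j,c}$ is $\pm c$, in the summand $(j,k,0)$. Again $\Psi^*$ is surjective.
\end{proof}

\begin{corollary}
Let $V$ be a vector bundle and $L$ a line bundle over a $\Zz[1/2]$-scheme $S$, and set $Q=Q(V,L)$. In $\SH(S)[\eta^{-1}]$ the morphism $Q \to S$ has a section, and $Q \times_S Q \rightrightarrows Q \to S$ is a split coequaliser.
\end{corollary}
\begin{proof}
The composites of $s_{2m}$ and of $u$ with the projections to the unit have degree one on fibres, hence are invertible by \rref{lemm:detect}. In view of \eqref{eq:add_one}, the summand $p=0$ of \rref{th:main} thus maps isomorphically to $\Un$. This gives a section $s$. As in \cite[(2.2.7)]{Hau}, the morphisms $s$ and $\mathrm{id} \wedge s$ split the diagram.
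\end{proof}

\begin{remark}
The line bundle $L$ may be replaced with a vector bundle $E$ of odd rank. Let $Q(V,E)$ be the scheme $Q(V,\Oc(-1))$, formed over $\Pp(E)$. By \rref{p:Hau} and \cite[(4.2.2)]{Hau}, the formula of \rref{th:main} holds for $Q(V,E)$ over $S$, with $\Sigma^{-2,-1}\Th_S(E)$ in place of $\tw(L^{\otimes w})$ when $w$ is odd, and $\Un$ when $w$ is even. For $V=1$ this is the splitting of $E^\circ$ given in \cite[(4.2.3)]{Hau}.
\end{remark}

\section{Classifying spaces of orthogonal groups}

\subsection{Groups of similitudes}

\begin{para}
Let $n \geq 1$ and $r \geq 0$, and write $\mu_0=\Gm$. We denote by $\Oo_{n,r} \subset \GL_n \times \mu_r$ the subgroup of those pairs $(g,\lambda)$ such that ${}^tg\,g=\lambda$. Thus
\[
\Oo_{n,1}=\Oo_n, \qquad \Oo_{n,0}=\GO_n, \qquad \Oo_{1,r}=\mu_{2r}.
\]
We set
\[
M_{p,q}=\Th_{\BGL_p}(\xi(V)) \wedge \Sup\BGL_q.
\]
Let $M_n^+$, resp.\ $M_n^-$, be the sum of the $M_{p,q}$ for which $p+q=n$ and $w(p,q)$ is even, resp.\ odd.
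\end{para}

\begin{theorem}
\label{th:BO}
Let $S$ be a $\Zz[1/2]$-scheme. In $\SH(S)[\eta^{-1}]$ we have
\[
\Sup\BO_{n,r} \simeq
\begin{cases}
M_n^+ & \text{if $r=0$,}\\
M_n^+ \oplus M_n^- & \text{if $r$ is odd,}\\
M_n^+ \oplus M_n^+ & \text{if $r>0$ is even.}
\end{cases}
\]
If $n$ is odd, then $\Sup\BB\SO_n \simeq M_n^+$ is the sum of the $M_{p,n-p}$ with $p \equiv 0,3 \bmod 4$.
\end{theorem}
\begin{proof}
We may assume that $S=S_0$. The group $\GL_n \times \mu_r$ acts on the scheme of invertible symmetric matrices. As $2$ is invertible, the action is transitive \'etale-locally, and the stabiliser of the identity is $\Oo_{n,r}$. So $\BO_{n,r}$ is the pullback of $Q_n$ to $\BGL_n \times \BB\mu_r$, and likewise for the geometric models of these stacks. Thus \rref{th:main} gives
\[
\Sup\BO_{n,r} \simeq \bigoplus_{p+q=n}M_{p,q} \wedge \Th_{\BB\mu_r}(L^{\otimes w(p,q)}-1).
\]
When $r>0$ we have $\BB\mu_r=(L^{\otimes r})^\circ$ over $\BB\Gm$, so that by \eqref{eq:Hau}
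\[
\Th_{\BB\mu_r}(L^{\otimes w}-1) \simeq \Th_{\BB\Gm}(L^{\otimes w}-1) \oplus \Th_{\BB\Gm}(L^{\otimes w+r}-1).
\]
The first formula now follows from \rref{lemm:tori}. If $n$ is odd, then $\GO_n \simeq \SO_n \times \Gm$, and $w(p,q)$ has the parity of $p(p+1)/2$. Since $\Sup\BB\Gm \simeq \Un$, this gives the last assertion.
\end{proof}

\begin{remark}
Let $A$ be an $\eta$-periodic $\SL$-oriented commutative ring spectrum over $S$. Since $\det \xi(V)$ is a square, the twist is invisible to $A$, and we obtain an isomorphism of $A^{*,*}(\BGL_n)$-modules
\[
A^{*,*}(\BO_n) \simeq \bigoplus_{p+q=n}A^{*,*}(\BGL_p \times \BGL_q).
\]
For $A=\HW$ over a field, the degree zero part is Serre's free module of rank $n+1$.
\end{remark}

\subsection{Necessity of the twist}

By \rref{lemm:Adams} and \rref{p:real}, the twist $\xi$ also disappears when $2$ is inverted in the coefficients. It is nevertheless detected by the Adams operation on $\kw$.

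\begin{proposition}
Let $n \geq 2$, and let $S$ be a nonempty $\Zz[1/2]$-scheme. Then $\Sup\BO_n$ and $\bigoplus_{p+q=n}\Sup(\BGL_p \times \BGL_q)$ are not isomorphic in $\SH(S)[\eta^{-1}]$.
\end{proposition}
\begin{proof}
We may assume that $S$ is the spectrum of an algebraically closed field $k$, so that $\W(k)=\mathbb{F}_2$. The map $\Hom(X,\Un) \to \Hom(X,\HW)$ is surjective when $X$ is the second object, because $\HW^0(\BGL_p \times \BGL_q)=\W(k)$. This property passes to summands, and $\Th_{\BGL_2}(\xi(V))$ is a summand of $\Sup\BO_n$ by \rref{th:BO}. So if the two objects were isomorphic, the $\HW$-Thom class of $\xi(V)$ over $\BGL_2$ would lift to the sphere.

Let us restrict to $\BSL_2$, where $\xi(V)=\Sym^2V-V-1$. Let $\theta$ be the Thom class in the $\kw$-cohomology of $\Th_{\BSL_2}(\xi(V))$, and $e=e(V)$. We would obtain a unit $v \in \kw^0(\BSL_2)=\mathbb{F}_2[[\beta e^2]]$ such that $v\theta$ comes from the sphere. This class is then fixed by the Adams operation $\psi=1+\beta\varphi$, which is a ring endomorphism of $\kw$ satisfying $\psi(\beta)=9\beta=\beta$ \cite[\S1]{BH}. These properties of $\psi$ give $\psi(v) \equiv v$ modulo $\beta^2$. Hence
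\begin{equation}
\label{eq:fixed}
\psi(\theta) \equiv \theta \mod \beta^2.
\end{equation}

Let $\vartheta \in \kw^0(\MSL)$ be the universal Thom class. We have $\psi(\vartheta) \equiv (1+c\beta p_1)\vartheta$ modulo $\beta^2$, for some $c \in \mathbb{F}_2$. By \cite[Lemma~1.6]{BH} there is an element $x \in \pi_4(\kw \wedge \MSL)$ such that $\psi(x)=x+\beta$. If $c$ were zero, the Kronecker pairing would satisfy in $\pi_4(\kw)=\mathbb{F}_2\beta$
\[
\langle \vartheta,x \rangle=\psi\langle \vartheta,x \rangle=\langle \psi(\vartheta),\psi(x) \rangle=\langle \vartheta,x \rangle+\beta,
\]
which is absurd. So $c=1$, and by multiplicativity of Thom classes
\[
\psi(\theta) \equiv \big(1+\beta p_1(\Sym^2V)-\beta p_1(V)\big)\theta \mod \beta^2.
\]

In $\HW^4(\BSL_2)$ over $S_0$, the class $p_1(V)=\pm e^2$ is a generator. Write $p_1(\Sym^2V)=\omega\, p_1(V)$ with $\omega \in \W(\Zz[1/2])$. The real representation $\Sym^2\Rr^2$ of $\SO(2)$ is the sum of a trivial line and the plane of weight two. So $\omega$ has signature $4$, hence even rank, and it vanishes in $\W(k)$. Therefore $\psi(\theta) \equiv (1+\beta e^2)\theta$ modulo $\beta^2$, contradicting \eqref{eq:fixed}.
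\end{proof}

\end{document}
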